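\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\Id{\mathbf{Id}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Helson--Szeg\H{o} theorem in $\R^n$ and sharp weighted estimates for Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a linear operator that satisfies weighted estimates for all $A_2$ weights on $\R^n$, and let $\omega^s\in A_2$ with $s>1$. We show that $\omega$ can be changed by a bounded factor so that the weighted $L^2$ norm of $T$ is at most the larger of its unweighted norms on $L^{2s/(s+1)}$ and $L^{2s/(s-1)}$, up to an arbitrarily small error. For the Hilbert transform this is a form of the Helson--Szeg\H{o} theorem. For the Beurling transform it gives the optimal constant $\frac{s+1}{s-1}$, and hence the optimal constant in the weighted a priori estimate for Beltrami equations with measurable coefficients. We also prove a version for all $A_p$ classes and for families of sublinear operators, and a converse.
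\end{abstract}

\section{Introduction}

Our starting point is the Beltrami equation
\begin{equation}\label{belt}
\db f-\mu\,\partial f-\nu\,\overline{\partial f}=g\qquad\text{a.e. in }\C,
\end{equation}
with measurable coefficients such that $|\mu|+|\nu|\le k<1$. The Beurling transform $\B$ sends $\db f$ to $\partial f$. Thus \eqref{belt} can be solved by iteration in any Lebesgue space, weighted or not, on which $k\|\B\|<1$. Astala, Iwaniec and Saksman \cite{AIS} proved solvability in $L^p(\C)$ for $1+k<p<1+1/k$. Iteration is now known to cover this whole interval, because Agazzi et al.\ \cite[Corollary 2]{Ag} have recently proved Iwaniec's conjecture
\begin{equation}\label{iwa}
\|\B\|_{L^q(\C)}=\max\{q,q'\}-1,\qquad 1<q<\infty,\quad q'=\frac q{q-1}.
\end{equation}

Clop and Cruz \cite{CC} solved \eqref{belt} in $L^p(\omega)$ for every Muckenhoupt weight $\omega\in A_p$, when the coefficients are compactly supported $VMO$ functions. The norm of $\B$ on $L^p(\omega)$ may be very large, and they avoid it by using compact commutators and Fredholm theory, as in \cite{Iwa}. The growth of this norm with the characteristic $[\omega]_{A_p}$ was found by Petermichl and Volberg \cite{PV}, and by Hyt\"onen \cite{Hyt} for general Calder\'on--Zygmund operators. But multiplying $\omega$ by a function bounded away from $0$ and $\infty$ can make $[\omega]_{A_p}$ and $\|\B\|_{L^p(\omega)}$ as large as we please, while the space $L^p(\omega)$ stays the same. What matters for the equation is how small the norm can be made by such a change.

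Every $\omega\in A_2$ satisfies $\omega^s\in A_2$ for some $s>1$, and the set of these $s$ is not affected by bounded factors. Our first result is the optimal bound in terms of $s$.

\begin{thm}\label{beurling}
Let $2\le p<\infty$, $s>1$ and $\omega^s\in A_2(\C)$. There is a weight $v$ with $\omega\le v\le C\omega$ such that
$$\|\B f\|_{L^p(v)}\le (ps'-1)\,\|f\|_{L^p(v)}\qquad\text{for all }f\in L^p(\omega).$$
Here $C$ depends only on $p$, $s$ and $[\omega^s]_{A_2}$. For each $p$ and $s$, the statement fails if $ps'-1$ is replaced by a smaller number.
\end{thm}

For $p=2$ the constant is $\frac{s+1}{s-1}$. The theorem has a classical model on the real line. By the theorems of Helson and Szeg\H{o} \cite{HS} and of Hunt, Muckenhoupt and Wheeden \cite{HMW}, one has $\omega^s\in A_2(\R)$ if and only if $\log\omega=u_1+Hu_2$ with $u_1\in L^\infty$ and $\|u_2\|_\infty<\frac\pi{2s}$, where $H$ is the Hilbert transform. On $L^2(e^{Hu_2})$ the norm of $H$ is then at most $\cot\frac{\pi}{4s'}$, see \cite{CS}. This number is exactly Pichorides' value \cite{Pic} for the unweighted norm of $H$ on $L^{2s'}$.

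That argument depends on analytic functions. In $\R^n$, Garnett and Jones \cite{GJ} obtained a representation of $\log\omega$ by Riesz transforms, at the price of unspecified constants. See Wolff \cite{Wol} for counterexamples to variants of the Helson--Szeg\H{o} theorem. We show that the statement about norms holds with no loss in every dimension, and that it has nothing to do with the particular operator.

Call a family $\T$ of sublinear operators on $\R^n$ \emph{$p$-admissible} if for every $\Lambda$ there is a constant $C_\Lambda$ such that
$$\|Tf\|_{L^p(w)}\le C_\Lambda\|f\|_{L^p(w)}\qquad\text{whenever }T\in\T\text{ and }[w]_{A_p}\le\Lambda .$$
We use the same word for a single operator. Examples are Calder\'on--Zygmund operators, their commutators with $BMO$ functions, rough homogeneous singular integrals with bounded angular part, the usual maximal and square functions, and Carleson's operator.

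\begin{thm}\label{linear}
Let $T$ be a $2$-admissible linear operator on $\R^n$. Let $2\le p<\infty$, $s>1$, $q=ps'$ and $\omega^s\in A_2(\R^n)$. For every $N>\max\{\|T\|_{L^q},\|T\|_{L^{q'}}\}$ there is a weight $v$ with $\omega\le v\le C\omega$ and $\|T\|_{L^p(v)}\le N$.
\end{thm}

In this way every sharp $L^q$ inequality for such an operator becomes a weighted inequality with the same constant. Theorem \ref{linear} follows from our main result, which covers all the $A_p$ classes. Given a $p$-admissible family, let $N_{q,p}(\T)$ be the best constant in the unweighted inequality
$$\Big\|\Big(\sum_{j=1}^m|T_jf_j|^p\Big)^{1/p}\Big\|_{L^q}\le N_{q,p}(\T)\,\Big\|\Big(\sum_{j=1}^m|f_j|^p\Big)^{1/p}\Big\|_{L^q}$$
for all $m$, all $T_j\in\T$ and all compactly supported $f_j\in L^q$. It is finite for $1<q<\infty$ by Rubio de Francia's extrapolation theorem \cite{RdF}. We denote the reverse H\"older classes by $RH_r$.

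\begin{thm}\label{main}
Let $1<p_-<p<p_+<\infty$ and $\omega\in A_{p/p_-}\cap RH_{(p_+/p)'}$. Let $\T$ be $p$-admissible, and let
$$N>\max\{N_{p_-,p}(\T),\,N_{p_+,p}(\T)\}.$$
There is a weight $v$ with $\omega\le v\le C\omega$ such that
$$\|Tf\|_{L^p(v)}\le N\,\|f\|_{L^p(v)}\qquad\text{for all }T\in\T,\ f\in L^p(\omega).$$
The constant $C$ depends on $\omega$ only through its $A_{p/p_-}$ and $RH_{(p_+/p)'}$ characteristics.
\end{thm}

Each $A_p$ weight satisfies the hypothesis for some $p_-$ and $p_+$. When $p=2$ and $p_-=p_+'$, the hypothesis is also necessary, up to the endpoint (Theorem \ref{converse} below). So, as on the line, the critical exponent $\sup\{s:\omega^s\in A_2\}$ of each individual weight is determined exactly by operator norms.

For Beltrami equations we obtain the following. We write $|Df|=|\partial f|+|\db f|$, and we allow nonlinear systems, of which \eqref{belt} is a special case.

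\begin{coro}\label{equation}
Let $0\le k<1$, $K=\frac{1+k}{1-k}$, $s>K$ and $\omega^s\in A_2(\C)$. There is a weight $v$ comparable to $\omega$ with the following property. Let $\mathcal H:\C\times\C^m\to\C^m$ be measurable in the first variable and $k$-Lipschitz in the second, with $\mathcal H(z,0)=0$. For each $g\in L^2(\omega;\C^m)$ the equation
$$\db f-\mathcal H(z,\partial f)=g$$
has exactly one solution modulo constants with $Df\in L^2(\omega)$, and
$$\|Df\|_{L^2(v)}\le\frac{(K+1)\,s}{s-K}\,\|g\|_{L^2(v)}.$$
The constant is optimal, already for \eqref{belt} with $\nu=0$.
\end{coro}

The proof of Theorem \ref{main} has two parts. By the Hahn--Banach theorem, the weight $v$ exists if all vector-valued inequalities of Beltrami type, $|h|\le N^{-1}|Th|+\varphi$, satisfy one a priori estimate in $L^p(\omega)$. Separation arguments of this kind go back to Rubio de Francia \cite{RdF}, whose method gives a majorant of the weight with control of an integral norm. The pointwise control needed here is closer to the diagonal scalings of robust control \cite{MT,Sha}.

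The second part is the a priori estimate. We use the good-$\lambda$ scheme of Caffarelli and Peral \cite{CP}, Shen \cite{She}, and Auscher and Martell \cite{AM}. That scheme requires local estimates for the operator, and we have no kernel from which to get them. We derive size estimates from admissibility alone, and we control the tails on all Whitney cubes at once by a random decoupling. Weighted bounds have been combined with unweighted information before, by interpolation: see \cite{PaV} for norms when $[\omega]_{A_p}$ is close to $1$, and \cite{HL} for compactness. The constants obtained in that way depend on the characteristic of the weight.

Section \ref{apriori} contains the a priori estimate. Theorems \ref{beurling}, \ref{linear} and \ref{main} are proved in Section \ref{change}. Section \ref{appl} contains Corollary \ref{equation}, other applications, and the converse. The identity \eqref{iwa} is needed only for the explicit constants attached to $\B$. Functions are complex or vector valued, and linear means $\C$-linear. Two weights are \emph{comparable} if their quotient is bounded away from $0$ and $\infty$. Cubes have sides parallel to the axes, $\ell(Q)$ is the side of $Q$, and $tQ$ is the concentric cube of side $t\ell(Q)$. The value of $C$ may vary from line to line.

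\section{An a priori estimate}\label{apriori}

We write
$$\av{f}{r,Q}=\Big(\frac1{|Q|}\int_Q|f|^r\Big)^{1/r},\qquad M_rf(x)=\sup_{Q\ni x}\av{f}{r,Q}.$$
A weight $w$ is in $A_p$ if $[w]_{A_p}=\sup_Q\av{w}{1,Q}\av{w^{-1}}{p'-1,Q}<\infty$, in $A_1$ if $M_1w\le Cw$, and in $RH_r$ if $\av{w}{r,Q}\le C\av{w}{1,Q}$ for all cubes. We use the following standard facts, all of which are quantitative (see \cite{GR}, and \cite{CR,Geh}).
\begin{enumerate}
\item $M_r$ is bounded on $L^p(w)$ if $r<p$ and $w\in A_{p/r}$.
\item If $a>1$ and $0\ne f\in L^a$, then $M_af\in A_1$, with a constant that depends only on $n$ and $a$. If $w_1,w_2\in A_1$, then $w_1w_2^{1-p}\in A_p$.
\item A weight in $RH_r$ is in $RH_{r+\epsilon}$ for some $\epsilon>0$. If $w\in A_p$, then $w\in A_{p-\epsilon}\cap RH_{1+\epsilon}$ and $w^{1+\epsilon}\in A_p$ for some $\epsilon>0$.
\end{enumerate}

Throughout this section we fix exponents
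$$1<p_-<p<p_+<\infty,\qquad 1<a<\min\{p_-,p_+'\},$$
and a weight $\omega\in A_{p/p_-}\cap RH_{(p_+/p)'}$. Note that $a<2$. Let $X$ be a finite-dimensional normed space, with norm $|\cdot|$, and let $\D$ be the space of compactly supported functions in $L^{p_+}(\R^n;X)$. Let $S$ send each $f\in\D$ to a nonnegative measurable function, in such a way that $S(f_1+f_2)\le Sf_1+Sf_2$ and $S(tf)=|t|Sf$ for $t\in\R$. Then $|Sf_1-Sf_2|\le S(f_1-f_2)$. We assume that there are $0<\theta<1$ and $A<\infty$ with
\begin{equation}\label{contr}
\|Sf\|_{L^{p_-}}\le\theta\|f\|_{L^{p_-}},\qquad\|Sf\|_{L^{p_+}}\le\theta\|f\|_{L^{p_+}},
\end{equation}
\begin{equation}\label{bilin}
\int Sf\,|g|\le A\int M_af\,M_ag,
\end{equation}
for all $f\in\D$ and all compactly supported $g\in L^{p_+'}$. In this section constants may depend on $n$, $\theta$, $A$, the exponents and the two characteristics of $\omega$. They do not depend otherwise on $S$, and they do not depend on $X$.

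\begin{prop}\label{key}
For every $h\in\D$,
$$\|h\|_{L^p(\omega)}\le C\,\big\|(|h|-Sh)_+\big\|_{L^p(\omega)}.$$
\end{prop}

The proof needs three lemmas. The first replaces the size estimate of a kernel.

\begin{lema}\label{separated}
Let $Q$ be a cube and $1\le t<t'\le2$. If $f\in\D$ vanishes outside $3Q\setminus t'Q$, then
$$\av{Sf}{p_+,tQ}\le C\,(t'-t)^{-n}\av{f}{p_-,3Q}.$$
\end{lema}

\begin{proof}
Assume that $\av{f}{p_-,3Q}=1$, and let $g$ be supported in $tQ$ with $\av{g}{p_+',tQ}=1$. Put $d=t'-t$ and $Q'=\frac{t+t'}2Q$. A cube that meets both $Q'$ and the complement of $t'Q$ has side at least $d\ell(Q)/4$. So does a cube that meets both $tQ$ and the complement of $Q'$. Hence $M_af\le Cd^{-n/a}$ on $Q'$, and $M_ag\le Cd^{-n/a}$ off $Q'$. Since $M_a$ is bounded on $L^{p_-}$ and on $L^{p_+'}$,
$$\int_{6Q}M_af\,M_ag\le Cd^{-n/a}\int_{6Q}(M_af+M_ag)\le Cd^{-n}|Q|.$$
Off $6Q$ both maximal functions are at most $C(\ell(Q)/|x-x_Q|)^{n/a}$, where $x_Q$ is the center of $Q$. As $a<2$, the integral of their product over that region is at most $C|Q|$. Now use \eqref{bilin} and take the supremum over $g$.
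\end{proof}

From now on we fix $h\in\D$ and put
$$\varphi=(|h|-Sh)_+,\qquad \tau_Q=\big\langle S(h\chi_{\R^n\setminus3Q})\big\rangle_{p_+,2Q}.$$
The numbers $\tau_Q$ are finite by \eqref{contr}. The next lemma is the only place where $\theta<1$ is used.

\begin{lema}\label{split}
For every cube $Q$ one can write $h=h_1+h_2$ with
$$\av{h_1}{p_-,2Q}\le C\av{\varphi}{p_-,2Q},\qquad \av{h_2}{p_+,Q}\le C\big(\av{h}{p_-,3Q}+\tau_Q\big).$$
\end{lema}

\begin{proof}
Let $e=h/\max\{|h|,Sh\}$, with $e=0$ where $h=0$. Then $|e|\le1$, and $f=h-e\,Sh$ satisfies $|f|=\varphi$. For $u\in L^{p_+}(2Q;X)$, extended by zero, set
$$\Phi(u)=\chi_{2Q}\big(f+e\,(Sh-S(h-u))\big).$$
We have $|\Phi(u_1)-\Phi(u_2)|\le S(u_1-u_2)$. By \eqref{contr}, $\Phi$ is a contraction of $L^{p_+}(2Q;X)$. Its fixed point $h_1$ lies in $L^{p_-}$ and satisfies $|h_1|\le\varphi\chi_{2Q}+Sh_1$. Therefore
$$\|h_1\|_{L^{p_-}}\le(1-\theta)^{-1}\|\varphi\chi_{2Q}\|_{L^{p_-}},$$
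which is the first estimate.

Let $h_2=h-h_1$. Since $\varphi\le|h|$, we get $\av{h_2}{p_-,3Q}\le C\av{h}{p_-,3Q}$. Outside $2Q$ we have $h_2=h$. On $2Q$ the fixed point equation reads $h_2=e\,Sh_2$, so $|h_2|\le Sh_2$ there. Consider the bounded function
$$\psi(t)=|Q|^{-1/p_+}\|h_2\|_{L^{p_+}(tQ)},\qquad 1\le t\le2.$$
For $1\le t<t'\le 2$, split $h_2$ into its parts on $t'Q$, on $3Q\setminus t'Q$ and off $3Q$. By \eqref{contr} and Lemma \ref{separated},
$$\psi(t)\le\theta\,\psi(t')+C(t'-t)^{-n}\av{h}{p_-,3Q}+C\tau_Q.$$
We finish with the usual iteration \cite{GG}. Choose $0<\rho<1$ with $\rho^n>\theta$, and apply this inequality along $t_i=2-\rho^i$. Since $\theta^i\psi(t_i)\to0$,
$$\psi(1)\le C\sum_{i\ge0}\theta^i\big(\rho^{-in}\av{h}{p_-,3Q}+\tau_Q\big),$$
and the series converges.
\end{proof}

For a Calder\'on--Zygmund operator, $\tau_Q$ could be estimated by maximal truncations. For our operators we prove a bound on average over a Whitney decomposition. By the third fact above we can fix $q\in(p,p_+)$ such that
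\begin{equation}\label{q}
\omega\in A_q\cap RH_{(p_+/q)'}.
\end{equation}
Let $H=M_{p_-}h$ and $\lambda>0$. The set $\Omega=\{H>\lambda\}$ is open and bounded. Let $\W$ be the family of maximal dyadic cubes $Q$ with $\dist(Q,\R^n\setminus\Omega)\ge10\diam Q$. These cubes partition $\Omega$ and satisfy $\dist(Q,\R^n\setminus\Omega)\le22\diam Q$. Two properties follow.
\begin{enumerate}
\item[(W1)] If $Q,Q'\in\W$ and $5Q$ meets $5Q'$, then $\ell(Q)$ and $\ell(Q')$ are comparable. In particular each $5Q$ meets a bounded number of the cubes $5Q'$.
\item[(W2)] If $Q\in\W$, and $R$ is a cube that meets $5Q$ with $\ell(R)\ge\ell(Q)/4$, then $\av{h}{p_-,R}\le C\lambda$. Indeed, a fixed dilate of $R$ contains a point outside $\Omega$.
\end{enumerate}

\begin{lema}\label{tails}
We have
$$\sum_{Q\in\W}\tau_Q^q\,\omega(Q)\le C\int\min\{H,\lambda\}^q\,\omega .$$
\end{lema}

\begin{proof}
By (W1), $\W$ splits into a bounded number of families in each of which the cubes $5Q$ are disjoint. It is thus enough to estimate the sum over a finite family $\F\subset\W$ with disjoint cubes $5Q$. Given numbers $c_Q\ge0$, let $G=\sum_{Q\in\F}c_Q\chi_Q$. We claim that
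\begin{equation}\label{claim}
\sum_{Q\in\F}c_Q\tau_Q|Q|\le C\int\min\{H,\lambda\}\,M_aG.
\end{equation}

For $Q\in\F$ choose $g_Q\ge0$, supported in $2Q$, with
$$\av{g_Q}{p_+',2Q}=1,\qquad\int g_Q\,S(h\chi_{\R^n\setminus3Q})=\tau_Q|2Q|.$$
We use random selectors, as in the decoupling of a matrix with zero diagonal \cite{BT}. Let $\A$ be a uniformly distributed random subset of $\F$, let $U=\bigcup_{Q\in\F}3Q$, and put
$$h_\A=h\chi_{\R^n\setminus U}+2\sum_{Q\in\F\setminus\A}h\chi_{3Q},\qquad g_\A=\sum_{Q\in\A}c_Qg_Q.$$
The conditional expectation of $h_\A$ given that $Q\in\A$ is $h\chi_{\R^n\setminus3Q}$. By sublinearity, $S(h\chi_{\R^n\setminus3Q})\le2\,\E[\mathbf 1_{\{Q\in\A\}}Sh_\A]$. Hence, by \eqref{bilin},
\begin{equation}\label{decoupled}
\sum_{Q\in\F}c_Q\tau_Q|2Q|\le2\,\E\int g_\A\,Sh_\A\le2A\,\E\int M_ah_\A\,M_ag_\A .
\end{equation}

Fix $\A$, and write $Q^*=\frac52Q$. If $x\notin Q^*$ and a cube $R\ni x$ meets $2Q$, then $\ell(R)\ge\ell(Q)/4$, so $Q\subset17R$. Also $\int(c_Qg_Q)^a\le2^n\int_QG^a$. As the cubes $Q^*$ are disjoint, it follows that
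$$M_ag_\A\le C\,M_aG+\sum_{Q\in\A}c_Q\,\chi_{Q^*}\,M_ag_Q .$$
If $Q\in\A$, then $h_\A$ vanishes on $3Q$. Since $|h_\A|\le2|h|$, (W2) gives $M_ah_\A\le C\lambda$ on $Q^*$. Moreover $\int_{Q^*}M_ag_Q\le C|Q|$, because $a<p_+'$. Therefore
\begin{equation}\label{two}
\int M_ah_\A\,M_ag_\A\le C\int M_ah\,M_aG+C\lambda\int G .
\end{equation}
The last term is bounded by the right side of \eqref{claim}, because $G$ vanishes off $\Omega$. So is the part of the first term that comes from $\R^n\setminus\Omega$, where $M_ah\le H\le\lambda$.

It remains to integrate $M_ah\,M_aG$ over each $P\in\W$. Split $h$ into its parts on and off $3P$. The boundedness of $M_a$ on $L^{p_-}$ and (W2) give
$$\int_PM_ah\le C\lambda|P|.$$
Next, $M_aG(x)\le CM_aG(y)$ for all $x,y\in P$. To see this, let $R\ni x$ be a cube. If $\ell(R)\ge\ell(P)$, then $y\in3R$. If $\ell(R)<\ell(P)$, then $R\subset3P$, and either $G=0$ on $R$ or $\av{G}{a,R}\le c_Q$ for some $Q\in\F$ that meets $3P$. By (W1) such a cube is comparable to $P$ in size, so $c_Q\le CM_aG(y)$. Consequently
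$$\int_PM_ah\,M_aG\le C\lambda\int_PM_aG.$$
Summing over $P$ and using \eqref{decoupled} and \eqref{two}, we obtain \eqref{claim}.

Now let $\sigma=\omega^{1-q'}$. Since $q<p_+<a'$, we have $q'>a$ and $(a'/q)'<(p_+/q)'$. By \eqref{q},
$$[\sigma]_{A_{q'/a}}=\sup_Q\,\av{\sigma}{1,Q}\av{\omega}{(a'/q)',Q}^{q'-1}\le C\sup_Q\,\av{\sigma}{1,Q}\av{\omega}{1,Q}^{q'-1}\le C.$$
So $M_a$ is bounded on $L^{q'}(\sigma)$. Take $c_Q=\tau_Q^{q-1}\av{\omega}{1,Q}$, and let $\Sigma=\sum_{Q\in\F}\tau_Q^q\,\omega(Q)$. The left side of \eqref{claim} equals $\Sigma$, and
$$\int G^{q'}\sigma=\sum_{Q\in\F}\tau_Q^q\,\omega(Q)\av{\omega}{1,Q}^{q'-1}\av{\sigma}{1,Q}\le C\,\Sigma .$$
H\"older's inequality in \eqref{claim} gives $\Sigma\le C\,\|\min\{H,\lambda\}\|_{L^q(\omega)}\,\Sigma^{1/q'}$. As $\Sigma$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $L>1$ and $\epsilon=L^{1-p_+/p_-}$. The constants below do not depend on $L$ or $\lambda$. Up to a null set, $\{|h|>L\lambda\}$ is the union of the sets
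$$E_Q=\{x\in Q:|h(x)|>L\lambda\},\qquad Q\in\W.$$
If $\av{\varphi}{p_-,2Q}>\epsilon\lambda$, then $Q\subset\{M_{p_-}\varphi>\epsilon\lambda\}$. For the other cubes, Lemma \ref{split}, (W2) and Chebyshev's inequality give
$$\frac{|E_Q|}{|Q|}\le C\Big(\frac\epsilon L\Big)^{p_-}+C\Big(\frac{\lambda+\tau_Q}{L\lambda}\Big)^{p_+}\le C\Big(\frac{\lambda+\tau_Q}{L\lambda}\Big)^{p_+}.$$
By H\"older's inequality and \eqref{q}, these cubes satisfy
$$\omega(E_Q)\le C\Big(\frac{|E_Q|}{|Q|}\Big)^{q/p_+}\omega(Q)\le C\,\frac{\lambda^q+\tau_Q^q}{(L\lambda)^q}\,\omega(Q).$$
We sum over $Q$, using Lemma \ref{tails} and the fact that $\min\{H,\lambda\}=\lambda$ on $\Omega$:
$$\omega(\{|h|>L\lambda\})\le\omega(\{M_{p_-}\varphi>\epsilon\lambda\})+\frac{C}{(L\lambda)^q}\int\min\{H,\lambda\}^q\,\omega .$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $q>p$,
$$\int_0^\infty\lambda^{p-q-1}\min\{H,\lambda\}^q\,d\lambda=\Big(\frac1p+\frac1{q-p}\Big)H^p.$$
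As $M_{p_-}$ is bounded on $L^p(\omega)$, we arrive at
$$\int|h|^p\omega\le C\Big(\frac L\epsilon\Big)^p\int\varphi^p\omega+C\,L^{p-q}\int|h|^p\omega .$$
The left side is finite, because $h\in\D$ and $\omega\in L^{(p_+/p)'}_{loc}$. We choose $L$ with $CL^{p-q}\le\frac12$ and absorb the last term.
\end{proof}

\section{The change of weight}\label{change}

Let $\T$ be a $p$-admissible family and $N>0$. Given $T_1,\dots,T_m\in\T$, possibly repeated, we let $X$ be $\C^m$ with the $\ell^p$ norm, and we define
\begin{equation}\label{defS}
Sh=\frac1N\Big(\sum_{j=1}^m|T_jh_j|^p\Big)^{1/p},\qquad h=(h_1,\dots,h_m).
\end{equation}
This operator is sublinear by Minkowski's inequality.

\begin{lema}\label{admissible}
For every $a>1$, the operator \eqref{defS} satisfies \eqref{bilin} for all compactly supported $f,g\in L^a$. The constant $A$ does not depend on $m$ or on the choice of the $T_j$.
\end{lema}

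\begin{proof}
We may assume that $f,g\ne0$. Put $F=M_af$, $G=M_ag$ and $w=GF^{1-p}$. Then $[w]_{A_p}$ is bounded in terms of $n$, $a$ and $p$. Summing the weighted inequalities for the $T_j$ gives $\|Sf\|_{L^p(w)}\le A\|f\|_{L^p(w)}$. Since $|f|\le F$ and $|g|\le G$ almost everywhere,
\[
\int Sf\,|g|\le A\Big(\int|f|^pGF^{1-p}\Big)^{1/p}\Big(\int|g|^{p'}G^{1-p'}F\Big)^{1/p'}\le A\int FG.\qedhere
\]
\end{proof}

The next lemma turns a priori estimates into a weight.

\begin{lema}\label{separation}
Let $\omega\in A_p$. Assume that there is $C_0$ such that
\begin{equation}\label{uniform}
\|h\|_{L^p(\omega)}\le C_0\,\big\|(|h|-Sh)_+\big\|_{L^p(\omega)}
\end{equation}
for every $m$, every $S$ of the form \eqref{defS} and every bounded, compactly supported $h$. Then there is a weight $v$ with $\omega\le v\le\Lambda\omega$ and $\|T\|_{L^p(v)}\le N$ for all $T\in\T$. One can take
$$\Lambda=1+C_0^p\,N^{-p}\sup_{T\in\T}\|T\|_{L^p(\omega)}^p.$$
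\end{lema}

\begin{proof}
Let $\mathcal K$ be the set of all functions
$$F=|h|^p-(Sh)^p=\sum_{j=1}^m\big(|h_j|^p-N^{-p}|T_jh_j|^p\big),$$
with $m$, $S$ and $h$ as in the statement. Because $m$ is arbitrary, $\mathcal K$ is a convex cone in the real space $L^1(\omega)$. For $x,y\ge0$ one has $(x-y)_+^p\le(x^p-y^p)_+$. So \eqref{uniform} gives $\int|h|^p\omega\le C_0^p\int F_+\omega$, and then
$$\int F_-\,\omega\le\int(Sh)^p\omega\le\Lambda\int F_+\,\omega .$$
This means that the sublinear functional $P(u)=\int(\Lambda u_+-u_-)\,\omega$ is nonnegative on $\mathcal K$. Define
$$\widetilde P(u)=\inf_{F\in\mathcal K}P(u+F),\qquad u\in L^1(\omega).$$
Then $-P(-u)\le\widetilde P(u)\le P(u)$, and $\widetilde P$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\mathcal L\le\widetilde P$. From $\mathcal L\le P$ we see that $\mathcal L(u)=\int ub\,\omega$ for a function $b$ with $1\le b\le\Lambda$. If $F\in\mathcal K$, then $\mathcal L(-F)\le\widetilde P(-F)\le0$. Taking $m=1$ and $v=b\,\omega$, we get
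$$\int|Th|^pv\le N^p\int|h|^pv$$
for all $T\in\T$ and all bounded, compactly supported $h$. Each $T$ is sublinear and bounded on $L^p(\omega)$, so the inequality extends to $L^p(\omega)$ by density.
\end{proof}

Conversely, if $\sup_{T\in\T}\|T\|_{L^p(v)}<N$ for some $v$ comparable to $\omega$, then \eqref{uniform} follows from the triangle inequality. Thus nothing is lost in this step.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $0<\theta<1$ with $\theta N\ge N_{p_\pm,p}(\T)$. Every operator of the form \eqref{defS} satisfies \eqref{contr} with this $\theta$. By Lemma \ref{admissible}, they all satisfy \eqref{bilin} with one constant $A$. Proposition \ref{key} gives \eqref{uniform}, and Lemma \ref{separation} provides the weight.
\end{proof}

To specialize to $p=2$ we note that, for $t>1$,
\begin{equation}\label{class}
w^t\in A_2\quad\Longrightarrow\quad w\in A_{2/p_-}\cap RH_{(p_+/2)'},\qquad\text{where }p_+=2t',\quad p_-=p_+'=\frac{2t}{t+1}.
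\end{equation}
Indeed, the class on the right is $A_{1+1/t}\cap RH_t$. Both conditions follow from the bound $\av{w}{t,Q}\av{w^{-1}}{t,Q}\le C$, since $\av{w^{-1}}{t,Q}^{-1}\le\av{w}{1,Q}\le\av{w}{t,Q}$.

\begin{proof}[Proof of Theorem \ref{linear}]
Let $t=(q/2)'$ and $\omega_0=\omega^{s/t}$. Then $\omega_0^t\in A_2$, and \eqref{class} applies with $p_+=q$ and $p_-=q'$. By the Marcinkiewicz--Zygmund theorem, a linear operator on $L^r$ extends to $L^r(\ell^2)$ with the same norm. That is, $N_{r,2}(\{T\})=\|T\|_{L^r}$. Theorem \ref{main} gives a weight $v_0$ with $\omega_0\le v_0\le C\omega_0$ and $\|T\|_{L^2(v_0)}\le N$. If $p=2$, then $t=s$ and we are done.

If $p>2$, define $\eta\in(0,1)$ by $\frac1p=\frac{1-\eta}2+\frac\eta q$. Then
$$\frac1{ps}=\frac1p-\frac1q=(1-\eta)\Big(\frac12-\frac1q\Big)=\frac{1-\eta}{2t}.$$
Interpolation with change of measure \cite{SW} between $L^2(v_0)$ and $L^q$ gives $\|T\|_{L^p(v)}\le N$ for $v=v_0^{p(1-\eta)/2}=v_0^{t/s}$. This weight satisfies $\omega\le v\le C\omega$.
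\end{proof}

\begin{proof}[Proof of Theorem \ref{beurling}]
Choose $s_1>s$ with $\omega^{s_1}\in A_2$. Both $s_1$ and $[\omega^{s_1}]_{A_2}$ are controlled by $s$ and $[\omega^s]_{A_2}$. Let $q=ps_1'$. By \eqref{iwa},
$$\|\B\|_{L^q}=\|\B\|_{L^{q'}}=q-1<ps'-1.$$
Since $\B$ is a Calder\'on--Zygmund operator, Theorem \ref{linear} applies with $N=ps'-1$.

For optimality we use radial stretchings. Let $0<\alpha<2/s$ and $\omega=|z|^{-\alpha}$, so that $\omega^s\in A_2$. Let $v$ be any weight comparable to $\omega$. Put $\beta=(2-\alpha)/p$ and $f(z)=z|z|^{-\beta}$. Then
\begin{equation}\label{radial}
\partial f=\Big(1-\frac\beta2\Big)|z|^{-\beta},\qquad\db f=-\frac\beta2\,\frac z{\bar z}\,|z|^{-\beta},\qquad|z|^{-\beta p}\,\omega=|z|^{-2}.
\end{equation}
Fix a smooth function $\zeta$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. For large $R$ let
$$f_R(z)=\big(\zeta(z/R)-\zeta(Rz)\big)f(z).$$
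This is a test function, and it agrees with $f$ on $\{2/R<|z|<R\}$. On the two annuli that make up the rest of its support we have $|Df_R|\le C|z|^{-\beta}$, so they contribute $O(1)$ to $\int|Df_R|^pv$. On the other hand, $\int_{2/R<|z|<R}|z|^{-\beta p}v\to\infty$. As $\B(\db f_R)=\partial f_R$, letting $R\to\infty$ gives
$$\|\B\|_{L^p(v)}\ge\frac{1-\beta/2}{\beta/2}=\frac{2p}{2-\alpha}-1.$$
The right side tends to $ps'-1$ as $\alpha\to2/s$.
\end{proof}

Since $\B$ is its own transpose, there is a dual statement for $1<p\le2$. If $\omega^{s/(p-1)}\in A_2$, then $\|\B\|_{L^p(v)}\le p's'-1$ for some $v$ comparable to $\omega$, and this constant is also optimal.

\section{Applications}\label{appl}

We begin with Beltrami equations.

\begin{proof}[Proof of Corollary \ref{equation}]
Let $v$ be the weight of Theorem \ref{beurling} for $p=2$, and put $N=\frac{s+1}{s-1}$. Acting on each component, $\B$ has norm at most $N$ on $L^2(v;\C^m)$. The condition $s>K$ says that $kN<1$. So $h\mapsto\mathcal H(\cdot,\B h)+g$ is a contraction, and its fixed point satisfies $\|h\|_{L^2(v)}\le(1-kN)^{-1}\|g\|_{L^2(v)}$.

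Test functions are dense in $L^2(v)$, and $L^2(v)$ embeds in $L^1_{loc}$. Hence $\partial h=\db\,\B h$ in the sense of distributions, and there is $f\in W^{1,1}_{loc}$ with $\db f=h$ and $\partial f=\B h$. It solves the equation, and
$$\|Df\|_{L^2(v)}\le\frac{1+N}{1-kN}\,\|g\|_{L^2(v)}=\frac{(K+1)s}{s-K}\,\|g\|_{L^2(v)}.$$

If $f$ is any solution with $Df\in L^2(\omega)$, then $F=\partial f-\B\db f$ is entire and belongs to $L^2(\omega)$. For a disk $D$ centered at $z$, the mean value property and the $A_2$ condition give $|F(z)|\le C\omega(D)^{-1/2}\|F\|_{L^2(\omega)}$. As $\omega(\C)=\infty$, we get $F=0$. So $\db f$ is the fixed point above, which proves uniqueness.

For optimality take $\mathcal H(z,\xi)=\mu(z)\xi$ with $\mu=-kz/\bar z$. Use $\omega=|z|^{-\alpha}$ and the functions $f_R$ from the previous proof, with $p=2$. By \eqref{radial}, the constant for any weight comparable to $\omega$ is at least
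$$\Big|\frac\beta2-k\Big(1-\frac\beta2\Big)\Big|^{-1}.$$
As $\alpha\to2/s$ we have $\beta\to1-1/s$, and this quantity tends to $\frac{(K+1)s}{s-K}$.
\end{proof}

Other sharp inequalities transfer in the same way. In the first example below the constant does not depend on the dimension. In the second, one weight serves infinitely many operators.

\begin{coro}
Let $s>1$ and $\omega^s\in A_2(\R^n)$.
\begin{enumerate}
\item[\emph{(a)}] If $2\le p<\infty$ and $R_j$ is a Riesz transform, then $\|R_j\|_{L^p(v)}\le\cot\frac{\pi}{2ps'}$ for some $v$ comparable to $\omega$.
\item[\emph{(b)}] If $n=1$, there is $v$ comparable to $\omega$ such that the Haar system has unconditional constant at most $\frac{s+1}{s-1}$ in $L^2(v)$.
\end{enumerate}
\end{coro}

\begin{proof}
As before, we may increase $s$ slightly to make the inequalities strict. Part (a) follows from Theorem \ref{linear} and the identity $\|R_j\|_{L^q}=\cot\frac\pi{2\max\{q,q'\}}$ of Pichorides and Iwaniec--Martin \cite{Pic,IM}. For (b), let $\T$ consist of all Haar multipliers with coefficients $\pm1$. This family is $2$-admissible \cite{Wit}. Burkholder's inequality for differentially subordinate martingales with values in a Hilbert space \cite{Bur} gives $N_{q,2}(\T)\le\max\{q,q'\}-1$. Now apply \eqref{class} and Theorem \ref{main}.
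\end{proof}

The spectral radius $r(T;Y)$ of an operator on a Banach space $Y$ is the same for all equivalent norms. For it we obtain a statement with no change of weight and no vector-valued norms.

\begin{coro}\label{radius}
Let $p_\pm$, $p$ and $\omega$ be as in Theorem \ref{main}, and let $T$ be linear and $p$-admissible. Then
$$r(T;L^p(\omega))\le\max\{r(T;L^{p_-}),\,r(T;L^{p_+})\}.$$
\end{coro}

\begin{proof}
Let $\rho$ exceed the right side, and choose $j$ with $\|T^j\|_{L^{p_\pm}}<\rho^j$. The operator $T^j$ is $p$-admissible. So Lemma \ref{admissible} and Proposition \ref{key} apply to $Sh=\rho^{-j}|T^jh|$, with $X=\C$. If $|z|\ge\rho^j$, then $(|h|-Sh)_+\le|h-z^{-1}T^jh|$. Hence $z\Id-T^j$ is bounded below on $L^p(\omega)$. A spectral point of maximal modulus is an approximate eigenvalue, so $r(T^j;L^p(\omega))<\rho^j$.
\end{proof}

For example, let $\mu\in VMO(\C)$ have compact support. Iwaniec's theorem \cite{Iwa}, applied to the multiples of $\mu$, says that $r(\mu\B;L^q)\le\|\mu\|_\infty$ for all $1<q<\infty$. By Corollary \ref{radius} the same bound holds on $L^p(\omega)$ for every $\omega\in A_p$. When $\|\mu\|_\infty<1$ this recovers the invertibility of $\Id-\mu\B$ proved in \cite{CC}, without using compactness on weighted spaces.

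We now prove the converse announced in the introduction.

\begin{thm}\label{converse}
Let $\omega$ be a weight on $\R^n$, let $s>1$, and put $p_\pm=\frac{2s}{s\mp1}$. The following are equivalent.
\begin{enumerate}
\item[\emph{(a)}] $\omega^t\in A_2$ for all $1<t<s$.
\item[\emph{(b)}] For every $2$-admissible family $\T$ of linear operators and every $N>\max_\pm N_{p_\pm,2}(\T)$, there is $v$ comparable to $\omega$ with $\|T\|_{L^2(v)}\le N$ for all $T\in\T$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). By the Riesz--Thorin theorem, $N_{q,2}(\T)$ is a log-convex function of $1/q$. It is finite, hence continuous. So (b) follows from \eqref{class} and Theorem \ref{main}, with $t$ close to $s$.

Assume (b), and fix $1<t<s$. Since $2/p_-=1+1/s$, we can choose $1<a<p_-$ with $2/a<1+1/t$. For $0<\delta<2^{-n}$ let $\T_\delta$ be the family of operators
$$T_{Q,E}f=\delta^{1/a}\Big(\frac1{|E|}\int_Ef\Big)\chi_Q,\qquad Q\text{ a cube},\quad E\subset Q,\quad|E|\ge\delta|Q|.$$
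These operators and their adjoints are dominated by $\delta^{-1}M_1$, so both families are $2$-admissible. By H\"older's inequality we also have $|T_{Q,E}f|\le M_af$. The Fefferman--Stein inequality \cite{FS} then gives $N_{p_\pm,2}(\T_\delta)<N$, with $N\ge1$ independent of $\delta$. The adjoint family has the same bounds, because $p_-=p_+'$.

We apply (b) to both families. The case $E=Q$ shows that $\omega\in A_2$. After taking adjoints in the second family, we have two weights, one comparable to $\omega$ and one comparable to $\omega^{-1}$, for which all the $T_{Q,E}$ have norm at most $N$. Let $v$ be either of them. Testing on $\chi_E$ gives
\begin{equation}\label{density}
v(Q)\le\Theta\,v(E)\quad\text{if }E\subset Q,\ |E|\ge\delta|Q|,\qquad\text{where }\Theta=N^2\delta^{-2/a}.
\end{equation}

Now let $E\subset Q$ with $0<|E|<\delta|Q|$. Let $E'$ be the union of the maximal dyadic subcubes $P$ of $Q$ with $|E\cap P|\ge\delta|P|$. These cubes cover almost all of $E$ and satisfy $|E\cap P|\le2^n\delta|P|$. So $|E'|\ge|E|/(2^n\delta)$, while $v(E')\le\Theta v(E)$ by \eqref{density}. We repeat this step until the density in $Q$ is at least $\delta$, and then use \eqref{density} once more. It follows that every $E\subset Q$ of positive measure satisfies
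$$v(Q)\le\Theta\Big(\frac{|Q|}{|E|}\Big)^{\rho}v(E),\qquad\rho=\frac{\log\Theta}{\log(1/(2^n\delta))}.$$
As $\delta\to0$ we have $\rho\to2/a$. We may therefore assume that $\delta$ was chosen with $1<\rho<1+1/t$. For the set $E=\{x\in Q:v(x)\le\eta\av{v}{1,Q}\}$ the last inequality yields
$$|E|\le(\Theta\eta)^{1/(\rho-1)}|Q|,\qquad\eta>0.$$
Since $t<1/(\rho-1)$, integration in $\eta$ gives $\av{v^{-1}}{t,Q}\av{v}{1,Q}\le C$. This holds for both weights $v$, so
$$\av{\omega^{-1}}{t,Q}\av{\omega}{1,Q}\le C,\qquad\av{\omega}{t,Q}\av{\omega^{-1}}{1,Q}\le C.$$
We multiply these inequalities and use $\av{\omega}{1,Q}\av{\omega^{-1}}{1,Q}\ge1$. The result is $\omega^t\in A_2$.
\end{proof}

For $p=2$, Theorem \ref{beurling} applies to every Muckenhoupt weight. For $p>2$ it applies only to weights in $A_2$. The other $A_p$ weights are covered by Theorem \ref{main}, but with a constant that involves a mixed norm of $\B$ whose value we do not know.

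\begin{quest}
Let $p>2$ and $\omega^s\in A_p(\C)$. Is there a weight $v$ comparable to $\omega$ with $\|\B\|_{L^p(v)}\le ps'-1$?
\end{quest}

Such a weight $\omega$ satisfies the hypothesis of Theorem \ref{main} with $p_+=ps'$ and $p_-'=p's'$. Interpolation between $\ell^2$ and $\ell^{p_+}$ shows that $N_{p_+,p}(\{\B\})=ps'-1$. A positive answer would therefore follow from the inequality $N_{q,p}(\{\B\})\le(p-1)q'-1$ for $1<q<p$.

\end{document}
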